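\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\title{On optimal increasing stability in the inverse source scattering problem with many frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract}

We find the order of the best stability estimate for a compactly supported source in $\R^n$, $n\ge2$, observed at the wave numbers $0<k<K$. For data of size $\epsilon$ and a priori smoothness $s>0$ it is $\epsilon+(K+E/\ln(e+E/K))^{-s}$, where $E=\ln(e+1/\epsilon)$. The estimate holds in every medium with Lipschitz coefficients that is homogeneous outside a ball, trapping or not. It uses only the radiated energy, and for these data it is optimal in every such medium. We also obtain sharp bounds for Cauchy data on a part of the boundary, for Dirichlet data, and for bands $(K_*,K)$. The main tool is an uncertainty principle for elliptic operators, derived from the Taylor expansion of the resolvent at a negative energy and a spectral inequality.

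\section{Introduction}

In acoustic imaging and antenna design one has to identify a source from the field that it radiates. One wave number is not enough for uniqueness. An interval $(0,K)$ of wave numbers is enough, and the reconstruction becomes more stable as $K$ grows. The purpose of this paper is to determine how stable it is.

For a homogeneous medium, increasing stability was proved in \cite{BLT}, \cite{CIL}, \cite{LY}; see also \cite{EI2}, \cite{Si}. Our starting point is the theorem of Entekhabi and Isakov \cite{EI} for a $C^2$ plane domain and a source in $H^4\times H^3$ supported away from the boundary. It bounds the squared norm of the source by $C(\epsilon^2+M^2/(1+K^{2/3}|\ln\epsilon|^{1/4}))$, where $\epsilon$ is the norm of the Cauchy data and $M$ is an a priori bound. The same paper asks about explicit constants, Dirichlet data, the band $(K/2,K)$, and variable coefficients without convexity conditions. For the last question Isakov and Lu \cite{IL} gave a uniqueness theorem and numerical evidence. Li, Zhai and Zhao \cite{LZZ} proved stability in inhomogeneous media by continuing the data along a strip free of resonances.

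The closest results are recent. For a smooth nontrapping wave speed in $\R^3$, Qiu, Xu and Zhao \cite{QXZ} combine the flux identity with Stone's formula and obtain an estimate with the remainder $\max(K,\ln|\ln\epsilon|)^{-s}$. For a diffusion equation, Qiu, Xu, Zhao and Zhao \cite{QXZZ} obtain a double logarithmic bound when the coefficients are variable, and a bound of the form $(1+E/\ln(2+E/\sqrt K))^{-s}$ when they are constant. The latter rests on polynomial interpolation of the Fourier transform, as does the work of Isaev and Novikov \cite{IN} on Fourier synthesis. In a homogeneous medium that method would also give our upper bound for the radiated energy. Instability results for related problems are in \cite{IN} and \cite{KSZ}.

Here we reach the rate $E/\ln(e+E/K)$ for variable coefficients, with no condition on the rays, and we prove matching lower bounds. Resonances obstruct continuation of the data along the real axis, so we avoid it. We continue the data only to a neighbourhood of an imaginary wave number, and recover the high frequencies of the source from the Taylor coefficients of the resolvent there.

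Section 2 relates the data to the spectral measure and collects quantitative uniqueness results. Section 3 contains the uncertainty principle. The stability estimates are proved in section 4 and their optimality in section 5.

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain with outer normal $\nu$, and let $\bar\Omega\subset B_R=\{|x|<R\}$, $R\ge1$. A \emph{medium} consists of a real symmetric, uniformly positive definite Lipschitz matrix $A$, a positive Lipschitz function $\rho$, and a bounded function $q\ge0$, with $A=I$, $\rho=1$, $q=0$ outside $B_R$. It is \emph{homogeneous} if these equalities hold everywhere. The operator $L=\rho^{-1}(-\dv A\nabla+q)$ with domain $H^2(\R^n)$ is self-adjoint and nonnegative in $L^2(\R^n,\rho\,dx)$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of this space, and $P=\sqrt L$. The field $u(x,k)$ solves
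\begin{equation}\label{PDE}
(L-k^2)u=f_1+ikf_0\ \text{ in }\R^n,\qquad \lim_{|x|\to\infty}|x|^{(n-1)/2}(\partial_{|x|}u-iku)=0 .
\end{equation}
A \emph{source} is a pair $F=(f_0,f_1)\in H^1(\R^n)\times L^2(\R^n)$ of real functions supported in $\bar\Omega$. We put
\[
\|F\|_s^2=\|(1+L)^{s/2}Pf_0\|^2+\|(1+L)^{s/2}f_1\|^2 .
\]
This norm is equivalent to that of $H^{s+1}\times H^s$ for $0\le s\le1$, and for all $s\ge0$ if the medium is smooth.

Let $K_*\ge0$, $K\ge\max(1,2K_*)$, and let $\Gamma\subset\partial\Omega$ be open and nonempty. We measure the radiated energy, the Cauchy data and the Dirichlet data by
\begin{align*}
\cE(F)^2&=\frac2\pi\int_{K_*}^Kk\,\im\int_{\partial\Omega}\bar u\;\nu\cdot A\nabla u\;d\Gamma\,dk,\\
\cC_\Gamma(F)^2&=\int_{K_*}^K\big(k^2\|u\|^2_{L^2(\Gamma)}+\|A\nabla u\|^2_{L^2(\Gamma)}\big)dk,\\
\cD(F)^2&=\int_{K_*}^K\big(k^2\|u\|^2_{L^2(\partial\Omega)}+\|\nabla_{\partial\Omega}u\|^2_{L^2(\partial\Omega)}\big)dk,
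\end{align*}
where $\nabla_{\partial\Omega}$ is the tangential gradient. The norm used in \cite{EI} is $\cC_{\partial\Omega}$, and $\cE^2\le\cC_{\partial\Omega}^2/\pi$. In terms of the far field pattern, $\cE^2=\frac2\pi\int_{K_*}^Kk^2\|u_\infty\|^2_{L^2(S^{n-1})}dk$. For $M,\epsilon>0$ let
\begin{equation}\label{Lambda}
E=\ln\Big(e+\frac M\epsilon\Big),\qquad \Lambda=\frac{E}{\ln(e+E/K)} .
\end{equation}

\begin{theorem}\label{main}
Let $s>0$. In every medium, if $\|F\|_s\le M$ and $\cE(F)\le\epsilon$, then
\begin{equation}\label{stab}
\|F\|_0\le C\Big(e^{CK_*}\epsilon+\frac{M}{(K+\Lambda)^s}\Big).
\end{equation}
In particular \eqref{stab} holds if $\cC_{\partial\Omega}(F)\le\epsilon$. In the homogeneous medium it also holds if $\cD(F)\le\epsilon$.
\end{theorem}

\begin{theorem}\label{partial}
Let $s>0$, $K_*=0$, and let $\R^n\setminus\bar\Omega$ be connected. In every medium and for every $\Gamma$, if $\|F\|_s\le M$ and $\cC_\Gamma(F)\le\epsilon$, then $\|F\|_0\le CM\Lambda^{-s}$.
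\end{theorem}

For a data norm $\mathcal N$, the best possible bound is
\[
\omega(\mathcal N)=\sup\{\|F\|_0:\ \|F\|_s\le1,\ \mathcal N(F)\le\epsilon\}.
\]

\begin{theorem}\label{optimal}
Let $s>0$ and $M=1$.

(a) In every medium
\begin{equation}\label{lower}
\omega(\cE)\ge c\min(1,e^{cK_*}\epsilon)+c(K+\Lambda)^{-s}.
\end{equation}

(b) In every medium $\omega(\cC_{\partial\Omega})\ge c(K+\Lambda)^{-s}$. In the homogeneous medium $\omega(\cC_{\partial\Omega})$ and $\omega(\cD)$ satisfy \eqref{lower}.

(c) If the medium is homogeneous and some half-line starting in $\Omega$ does not meet $\bar\Gamma$, then $\omega(\cC_\Gamma)\ge c\Lambda^{-s}$.
\end{theorem}

Here and below $C$ and $c$ are positive constants that may depend on $\Omega$, $R$, the medium, $s$ and $\Gamma$. They never depend on $K_*,K,M,\epsilon$ or $F$.

Thus for $K_*=0$ and $\epsilon\le1$ the quantity $\omega(\cE)$ is comparable to $\epsilon+(K+\Lambda)^{-s}$ in every medium. In the setting of \cite{EI} we have $s=3$, so the denominator $1+K^{2/3}|\ln\epsilon|^{1/4}$ is replaced by $(K+\Lambda)^6$, and nothing of larger order is possible. Note that $K+\Lambda\ge c(t)K^{1-t}E^t$ for each $t\in[0,1)$. The condition in (c) holds whenever $\Omega$ is convex and $\Gamma$ is not dense in $\partial\Omega$. In that case the gain from a large $K$ is limited to the passage from $E/\ln E$ to $E$. Finally, by (b), the band $(K/2,K)$ gives no bound of smaller order than the a priori one as long as $\epsilon\ge e^{-cK}$. So the estimate of \cite{EI} does not extend to this band.

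\section{Radiated energy and quantitative uniqueness}

For $\im k>0$ let $\cR(k)=(L-k^2)^{-1}$. We use the classical limiting absorption principle (\cite{Le}, \cite[Chapter 4]{DZ}), which applies because unique continuation holds for Lipschitz $A$. It states that $L$ has no eigenvalues, that $\cR(k):L^2_{\rm comp}\to H^2_{\rm loc}$ extends continuously to $k>0$, and that $\cR(k)g$ is then the outgoing solution of $(L-k^2)u=g$. We denote by $\Pi(a,b)$ the spectral projection of $P$ on $(a,b)$. It acts on pairs componentwise.

Let $g\in L^2$ be supported in $\bar B_R$, $k>0$ and $u=\cR(k)g$. Stone's formula and Green's formula give
\begin{equation}\label{stone}
\|\Pi(a,b)g\|^2=\frac2\pi\int_a^bk\im\langle\cR(k)g,g\rangle\,dk,\qquad
\im\langle u,g\rangle=\im\int_{\partial G}\bar u\;\nu\cdot A\nabla u
\end{equation}
for $0\le a<b$ and every bounded Lipschitz domain $G$ whose closure contains the support of $g$. The next lemma is the version for pairs of the identity used in \cite{QXZ}.

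\begin{lemma}\label{flux}
For every source, $\cE(F)=\|\Pi(K_*,K)F\|_0$.
\end{lemma}

\begin{proof}
Since $L$, $f_0$ and $f_1$ are real, $\langle\cR(k)f_0,f_1\rangle=\langle\cR(k)f_1,f_0\rangle$. Hence for $g=f_1+ikf_0$ the cross terms cancel, and $\langle\cR(k)g,g\rangle=\langle\cR(k)f_1,f_1\rangle+k^2\langle\cR(k)f_0,f_0\rangle$. It remains to use \eqref{stone}.
\end{proof}

For $K_*=0$ this already gives the bound $\|F\|_0^2\le\cC_{\partial\Omega}(F)^2/\pi+(1+K^2)^{-s}\|F\|_s^2$, with explicit constants in every domain.

We need the following interior stability theorem for the Cauchy problem \cite[Theorems 1.7 and 5.1]{ARRV}, in the variables $(x,y)\in\R^n\times\R$.

\begin{lemma}\label{cauchy}
Let $G\subset\R^{n+1}$ be a bounded domain, let $G'\Subset G$, and let $v\in H^1(G)$ solve $\rho\,\partial_y^2v+\dv(A\nabla v)-qv=h$ in $G$. Let $\eta$ be either the $L^2$ norm of $v$ on a fixed nonempty open subset of $G$, or the $H^1\times L^2$ norm of its Cauchy data on a fixed nonempty open Lipschitz portion of $\partial G$. Then
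\[
\|v\|_{L^2(G')}\le C\big(\eta+\|h\|_{L^2(G)}\big)^\theta\big(\|v\|_{L^2(G)}+\eta+\|h\|_{L^2(G)}\big)^{1-\theta},
\]
where $C$ and $\theta\in(0,1)$ depend only on the sets and the medium.
\end{lemma}

Its first consequence is a spectral inequality of Lebeau--Robbiano type \cite{LR}, \cite{JL}; see \cite{BM} for Lipschitz coefficients. We recall the proof. Write $\|w\|_{\rm ext}=\|w\|_{L^2(|x|>2R)}$.

\begin{lemma}\label{spectral}
There is $C_0>0$ such that $\|w\|\le e^{C_0T}\big(\|w\|_{\rm ext}+\|\Pi(T,\infty)w\|\big)$ for all $w\in L^2$ and $T\ge1$.
\end{lemma}

\begin{proof}
Let $g=\Pi(0,T)w$ and $v(\cdot,y)=P^{-1}\sinh(yP)g$. Then $v$ solves the equation of Lemma \ref{cauchy} with $h=0$. It has the Cauchy data $(0,g)$ at $y=0$, and $\|v(\cdot,y)\|\le Ce^{2T}\|g\|$ for $|y|\le2$. Take a ball $B\subset\{2R<|x|<3R\}$. Apply Lemma \ref{cauchy} first in $B\times(0,2)$, with data on $B\times\{0\}$, and then in $B_{4R}\times(-2,2)$. With a new $\theta\in(0,1)$ we get
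\[
\|v\|_{L^2(B_{3R}\times(-1,1))}\le C\|g\|_{\rm ext}^\theta\big(e^{2T}\|g\|\big)^{1-\theta}.
\]
By the interior $H^2$ estimate and the trace theorem the same bound holds for $\|g\|_{L^2(B_{2R})}$, and therefore for $\|g\|$. So $\|g\|\le e^{CT}\|g\|_{\rm ext}$. Finally, $\|g\|_{\rm ext}\le\|w\|_{\rm ext}+\|w-g\|$.
\end{proof}

Let $S=\{R<|x|<3R\}$, and let $Q_m$ be the orthogonal projection, in the angular variable, onto the spherical harmonics of degree at most $m$. Outside $B_R$ it commutes with $L$. The low harmonics of an outgoing wave are controlled by its flux.

\begin{lemma}\label{hankel}
If $g$ is supported in $\bar B_R$, $k>0$, $m\ge1$ and $u=\cR(k)g$, then
\[
\|Q_mu\|^2_{L^2(S)}\le(2+m/k)^{Cm}\im\langle u,g\rangle .
\]
\end{lemma}

\begin{proof}
For $|x|>R$ we have
\begin{equation}\label{series}
u(x)=\sum_{\ell\ge0}|x|^{1-n/2}H^{(1)}_{\ell+n/2-1}(k|x|)\,Y_\ell(x/|x|),
\end{equation}
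where $Y_\ell$ is a spherical harmonic of degree $\ell$. The Wronskian relation and \eqref{stone} give $\im\langle u,g\rangle=\frac2\pi\sum\|Y_\ell\|^2_{L^2(S^{n-1})}$. For $\alpha=0,\frac12,1,\frac32$ and $t>0$ we have $|H^{(1)}_\alpha(t)|\le C(1+1/t)^2$. The recurrence $H^{(1)}_{\alpha+1}=(2\alpha/t)H^{(1)}_\alpha-H^{(1)}_{\alpha-1}$ then yields $|H^{(1)}_\alpha(t)|\le C(1+1/t)^2(1+2\alpha/t)^\alpha$ for all the orders in \eqref{series}, and the lemma follows.
\end{proof}

For the high harmonics we use an estimate of Agmon type \cite{Ag}. Let $z$ be real, and suppose that $(-\Delta-z)v=h$ and $Q_mv=0$ in a spherical shell. Let $\psi$ be real, radial, locally Lipschitz and zero on the boundary of the shell. Multiply the equation by $\psi^2\bar v$ and integrate by parts. Since $\int|\nabla(\psi v)|^2\ge m^2\int\psi^2|v|^2/|x|^2$, we obtain
\begin{equation}\label{agmon}
\int\Big(\frac{m^2}{|x|^2}-z\Big)\psi^2|v|^2\le\int|\nabla\psi|^2|v|^2+\int\psi^2|h||v| .
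\end{equation}
The shell may be unbounded if $v,\nabla v,h$ decay exponentially and $\psi,\nabla\psi$ grow polynomially.

The last lemma of this section is Burq's resolvent bound \cite{Bu}, which we prove in our generality. It is needed only for Theorems \ref{partial} and \ref{optimal}.

\begin{lemma}\label{burq}
If $g$ is supported in $\bar B_R$ and $k>0$, then $\|\cR(k)g\|_{H^2(B_{4R})}\le Ce^{Ck}(1+k^{-C})\|g\|$.
\end{lemma}

\begin{proof}
Let $u=\cR(k)g$, $a=\|u\|_{L^2(B_{3R})}$ and $Z=\{3R/2<|x|<5R/2\}$. The functions $|H^{(1)}_\alpha(t)|$ decrease in $t$ \cite[\S13.74]{W}, so $\|u\|_{L^2(B_{5R})}\le Ca$ by \eqref{series}. Lemma \ref{cauchy} for $e^{ky}u(x)$ in $B_{5R}\times(-2,2)$ gives
$a+\|g\|\le Ce^{Ck}(\|u\|_{L^2(Z)}+\|g\|)^\theta(a+\|g\|)^{1-\theta}$. Hence
\begin{equation}\label{b1}
a\le e^{C'(1+k)}\big(\|u\|_{L^2(Z)}+\|g\|\big).
\end{equation}
Let $m\ge6Rk$, $\mu=m/(12R)$ and $v=(1-Q_m)u$. Use \eqref{agmon} in $S$ with $z=k^2$, $h=0$ and $\psi=e^{\mu\,{\rm dist}(x,\partial S)}-1$. In $S$ we have $m^2/|x|^2-k^2\ge12\mu^2$. So $12\|\psi v\|^2_{L^2(S)}\le\|(\psi+1)v\|^2_{L^2(S)}$, which implies $\|(\psi+1)v\|_{L^2(S)}\le2a$. Since $\psi+1\ge e^{m/24}$ on $Z$, Lemma \ref{hankel} gives
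\[
\|u\|_{L^2(Z)}\le(2+m/k)^{Cm}(a\|g\|)^{1/2}+2e^{-m/24}a .
\]
Take $m=\lceil C''(1+k)\rceil$ with $C''$ so large that the last term can be absorbed in \eqref{b1}. Then $a\le Ce^{Ck}(1+k^{-C})\big((a\|g\|)^{1/2}+\|g\|\big)$. This bounds $a$, and interior regularity completes the proof.
\end{proof}

\section{Sharp stability of the continuation to high frequencies}

In this section we prove the following uncertainty principle.

\begin{theorem}\label{uncertainty}
If $f\in L^2$ is supported in $\bar B_R$ and $1\le\kappa\le N$, then
\begin{equation}\label{up}
\|f\|\le(eN/\kappa)^{CN}\|\Pi(\kappa/2,\kappa)f\|+2\|\Pi(N,\infty)f\| .
\end{equation}
\end{theorem}

We may assume that $\|f\|=1$. Put
\[
\delta=\|\Pi(\kappa/2,\kappa)f\|\le1,\qquad w_j=(L+\kappa^2)^{-j}f,\quad j=0,1,2,\dots
\]
We will show that the $w_j$ are small outside $B_{2R}$, treating low and high harmonics separately. By Lemma \ref{spectral} they are then small everywhere, and this forces $f$ to have high frequency.

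\begin{lemma}\label{low}
There is $\theta\in(0,1)$ such that for all integers $m\ge\kappa$ and $1\le j\le m$
\[
\kappa^{2j}\|Q_mw_j\|_{\rm ext}\le(em/\kappa)^{Cm}\delta^\theta .
\]
\end{lemma}

\begin{proof}
The $L^2(S)$-valued function $d(k)=Q_m\cR(k)f|_S$ is holomorphic for $\im k>0$ and continuous up to $(0,\infty)$. The spectral theorem, Lemma \ref{hankel} and \eqref{stone} give
\begin{equation}\label{dk}
\|d(k)\|_{L^2(S)}\le\frac1{|k|\im k},\qquad\int_{\kappa/2}^\kappa\|d(k)\|_{L^2(S)}^2dk\le(em/\kappa)^{Cm}\delta^2 .
\end{equation}
Take the disc with centre $(\frac34+2i)\kappa$ whose boundary passes through $\kappa/2$ and $\kappa$, and let $D$ be its part in the upper half-plane. The boundary of $D$ consists of the chord $[\kappa/2,\kappa]$ and an arc. We have $|k|\ge c\kappa$ in $D$, and $D$ contains the closed disc $D_0=\{|k-i\kappa|\le\kappa/2\}$.

Seen from a point of $D_0$, the harmonic measure of the chord in $D$ is at least an absolute constant $\theta>0$, by scaling. The density of the harmonic measure with respect to arc length is at most $C/\kappa$, by comparison with the half-plane and with the disc. Now bound the subharmonic function $\ln\|d(k)\|_{L^2(S)}$ by the harmonic extension of its boundary values. The arc contributes at most $C$, by the first bound in \eqref{dk} and the integrability of $\ln(\kappa/\im k)$. On the chord we use Jensen's inequality and the second bound. Since $\delta\le1$, we obtain
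\begin{equation}\label{dk2}
\|d(k)\|_{L^2(S)}\le(em/\kappa)^{Cm}\delta^\theta,\qquad k\in D_0 .
\end{equation}

If $|z+\kappa^2|\le\kappa^2/2$, then $z=k^2$ with $k\in D_0$. Let $v=Q_m(L-z)^{-1}f$. Let $\chi$ be smooth, with $\chi=0$ near $\bar B_R$ and $\chi=1$ outside $B_{2R}$. Then
\[
(-\Delta-z)(\chi v)=-2\dv(v\nabla\chi)+v\Delta\chi\quad\text{in }\R^n.
\]
As $\re z\le-1/2$, the operators $(-\Delta-z)^{-1}:H^{-1}\to L^2$ are uniformly bounded. Hence $\|v\|_{\rm ext}\le C\|d(k)\|_{L^2(S)}$. Since $v=\sum_{j\ge1}(z+\kappa^2)^{j-1}Q_mw_j$, Cauchy's inequality and \eqref{dk2} give $\|Q_mw_j\|_{\rm ext}\le(2/\kappa^2)^{j-1}(em/\kappa)^{Cm}\delta^\theta$. The factor $2^j\kappa^2\le e^{3m}$ is absorbed by increasing $C$.
\end{proof}

\begin{lemma}\label{high}
Let $J\ge1$ and $m\ge12RJ$ be integers, and let $W=\max_{1\le j\le J}J^{2j}\|w_j\|$. Then
\[
J^{2j}\|(1-Q_m)w_j\|_{\rm ext}\le4\cdot2^{-m/4}W,\qquad1\le j\le J .
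\]
\end{lemma}

\begin{proof}
We work in $\{|x|>R\}$, and $\|\cdot\|_*$ denotes the $L^2$ norm on this set. There the functions $v_j=(1-Q_m)w_j$ satisfy $v_0=0$ and $(-\Delta+\kappa^2)v_j=v_{j-1}$. They decay exponentially together with their gradients. This follows by induction on $j$ from the decay of the kernel of $(-\Delta+\kappa^2)^{-1}$.

Let $t=|x|/R$ and $0<\mu\le m/2-1$. Use \eqref{agmon} with $z=-\kappa^2$ and $\psi=t(t^\mu-1)$, for which $|\nabla\psi|\le mt^\mu/(2R)$. With $a=\|(t^\mu-1)v_j\|_*$ and $b=\|t^{\mu+2}v_{j-1}\|_*$ we get
\[
a^2\le\tfrac14(a+\|v_j\|_*)^2+(R/m)^2ab .
\]
Hence $a^2\le\|v_j\|_*^2+2(R/m)^2ab$, and so $a\le\|v_j\|_*+2(R/m)^2b$. Therefore
\[
J^{2j}\|t^\mu v_j\|_*\le2W+\tfrac12J^{2(j-1)}\|t^{\mu+2}v_{j-1}\|_* .
\]
We iterate this $j$ times, starting from $\mu=m/4$. This is allowed because $m/4+2J\le m/2-1$. The result is $J^{2j}\|t^{m/4}v_j\|_*\le4W$. It remains to note that $t>2$ outside $\bar B_{2R}$.
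\end{proof}

\begin{proof}[Proof of Theorem \ref{uncertainty}]
Let $J=\lceil4e^{C_0/2}N\rceil$, with $C_0$ from Lemma \ref{spectral}. Let $m=\lceil bJ\rceil$, where the constant $b\ge12R$ is so large that $4e^{C_0J}2^{-m/4}\le1/2$ for all $J\ge1$. Apply Lemma \ref{spectral} to $w_j$, $1\le j\le J$, with $T=J$. Since $\|\Pi(J,\infty)w_j\|\le J^{-2j}$, Lemmas \ref{low} and \ref{high} give
\[
W\le e^{C_0J}\Big((J/\kappa)^{2J}(em/\kappa)^{Cm}\delta^\theta+4\cdot2^{-m/4}W+1\Big).
\]
The middle term is absorbed. As $J\le m\le CN$, we get $W\le(eN/\kappa)^{CN}\delta^\theta+2e^{C_0J}$. Now $f=(L+\kappa^2)^Jw_J$, so
\[
\|\Pi(0,N)f\|\le(2N^2)^J\|w_J\|\le(2N^2/J^2)^JW\le(8e^{C_0})^{-J}W\le(eN/\kappa)^{CN}\delta^\theta+\tfrac14 .
\]
If $\|\Pi(N,\infty)f\|\ge1/2$, then \eqref{up} is clear. Otherwise $\|\Pi(0,N)f\|\ge1/2$, so $(eN/\kappa)^{CN}\delta^\theta\ge1/4$. Raising this to the power $1/\theta$ gives \eqref{up} with a larger $C$.
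\end{proof}

\section{Increasing stability of the source recovery}

Let $F$ be a source. We apply \eqref{up} to $f_1$ and to $f_0$, and use the inequalities
\begin{gather*}
\|Pf_0\|\le N\|f_0\|+\|\Pi(N,\infty)Pf_0\|,\qquad N\|\Pi(N,\infty)f_0\|\le\|\Pi(N,\infty)Pf_0\|,\\
\|\Pi(\kappa/2,\kappa)f_0\|\le2\|\Pi(\kappa/2,\kappa)Pf_0\| .
\end{gather*}
This gives a constant $C_1\ge1$ such that
\begin{equation}\label{key}
\|F\|_0\le(eN/\kappa)^{C_1N}\|\Pi(\kappa/2,\kappa)F\|_0+3\|\Pi(N,\infty)F\|_0,\qquad1\le\kappa\le N .
\end{equation}
If $\|F\|_s\le M$, then $\|\Pi(N,\infty)F\|_0\le MN^{-s}$. We also note that if $0<\beta\le1$, $N=\beta\Lambda$ and $\kappa=\min(K,N)$, then $N/\kappa\le\max(1,E/K)$, and so
\begin{equation}\label{choice}
N\ln(eN/\kappa)\le2N\ln(e+E/K)=2\beta E .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{flux}, $\|\Pi(K_*,K)F\|_0\le\epsilon$. Let $\beta=1/(4C_1)$.

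Suppose first that $\beta\Lambda\le K$. Take $\kappa=N=\max(1,2K_*)$. Then $(\kappa/2,\kappa)\subset(K_*,K)$ and $\|\Pi(N,\infty)F\|_0\le\epsilon+MK^{-s}$. So \eqref{key} gives $\|F\|_0\le(e^{C_1\kappa}+3)\epsilon+3MK^{-s}$. This implies \eqref{stab}, because $K+\Lambda\le CK$.

Suppose now that $\beta\Lambda>K$. Take $\kappa=K$ and $N=\beta\Lambda$. Since $E\ge\Lambda>4$, we have $\epsilon\le2Me^{-E}$. By \eqref{key} and \eqref{choice},
\[
\|F\|_0\le2Me^{-E/2}+3M(\beta\Lambda)^{-s}\le CM\Lambda^{-s}.
\]
This implies \eqref{stab}, because $K+\Lambda\le2\Lambda$.

It remains to treat the Dirichlet data in the homogeneous medium. We may assume that $\epsilon<M$. Let $G=B_R\setminus\bar\Omega$. Choose a smooth vector field $X$, compactly supported in $B_R$, with $X\cdot\nu\ge c$ almost everywhere on $\partial\Omega$. In $G$ we have $(\Delta+k^2)u=0$, and hence the Rellich inequality
\[
\big|\dv\big(2\re\big((X\cdot\nabla\bar u)\nabla u\big)+(k^2|u|^2-|\nabla u|^2)X\big)\big|\le C(|\nabla u|^2+k^2|u|^2).
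\]
Integration over $G$ yields
\begin{equation}\label{rellich}
\|\partial_\nu u\|^2_{L^2(\partial\Omega)}\le C\big(\|\nabla_{\partial\Omega}u\|^2_{L^2(\partial\Omega)}+\|\nabla u\|^2_{L^2(G)}+k^2\|u\|^2_{L^2(G)}\big).
\end{equation}
Let $U$ solve the wave equation in $\R^n$ with $U=-f_0$ and $\partial_tU=f_1$ at $t=0$. Then
\begin{equation}\label{wave}
u(\cdot,k)=\int_0^\infty U(\cdot,t)e^{ikt}dt,\qquad\im k>0 .
\end{equation}
The local energy estimate \cite[Lemma 2.2]{SS} states that $\int_0^\infty\|\nabla_{t,x}U\|^2_{L^2(B_R)}dt\le C\|F\|_0^2$. Since $f_0=0$ in $G$, Plancherel's theorem shows that the last two terms in \eqref{rellich} have integral at most $C\|F\|_0^2$ over $k>0$. By the Schwarz inequality,
\[
\cE(F)\le\epsilon':=C\sqrt{\epsilon(\epsilon+\|F\|_0)} .
\]
Now apply \eqref{stab} with $\epsilon'$. We have $\epsilon'\le CMe^{-E/2}$, so the corresponding quantities in \eqref{Lambda} satisfy $E'\ge cE$ and $\Lambda'\ge c\Lambda$. Moreover, $Ce^{CK_*}\epsilon'\le\frac12\|F\|_0+C'e^{2CK_*}\epsilon$. Absorbing $\frac12\|F\|_0$ completes the proof.
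\end{proof}

\begin{proof}[Proof of Theorem \ref{partial}]
Let $N=\beta\Lambda$ and $\kappa=\min(K,N)$, with a small $\beta\le1/2$ to be chosen. If $N<1$, the claim follows from $\|F\|_0\le M$. So let $N\ge1$. Then $E\ge2$ and $\epsilon\le2Me^{-E}$.

For $\kappa/2<k<\kappa$, Lemma \ref{burq} gives $\|u\|_{H^2(B_{4R})}\le e^{C\kappa}M$. Put $\eta(k)=k\|u\|_{L^2(\Gamma)}+\|A\nabla u\|_{L^2(\Gamma)}$. Apply Lemma \ref{cauchy} to $e^{ky}u(x)$ in the domain $(B_{4R}\setminus\bar\Omega)\times(-2,2)$, with data on $\Gamma\times(-1,1)$. It gives $\|u\|_{L^2(S)}\le e^{C\kappa}\eta(k)^\theta M^{1-\theta}$. Averaging the second identity in \eqref{stone} over the spheres contained in $S$, we get
\[
\im\langle u,f_1+ikf_0\rangle\le C\|u\|_{L^2(S)}\|\nabla u\|_{L^2(S)}\le e^{C\kappa}\eta(k)^\theta M^{2-\theta}.
\]
Lemma \ref{flux} for the band $(\kappa/2,\kappa)$ and H\"older's inequality now yield
\[
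\|\Pi(\kappa/2,\kappa)F\|_0\le e^{C\kappa}\epsilon^{\theta/2}M^{1-\theta/2}\le Me^{C_2\kappa-\theta E/2}.
\]
By \eqref{key} and \eqref{choice}, $\|F\|_0\le Me^{2(C_1+C_2)\beta E-\theta E/2}+3MN^{-s}$. Choose $\beta=\theta/(8(C_1+C_2))$ and recall that $\Lambda\le E$.
\end{proof}

\section{Optimality of the stability bounds}

Our examples are spectral multipliers applied to localized functions. They keep compact support by the finite speed of propagation, as in \cite{CGT}. Fix $x_0\in\Omega$ and a small $r>0$ such that waves starting in $B(x_0,r)$ stay in a compact set $\Omega_0\subset\Omega$ for $|t|\le r$.

\begin{lemma}\label{multiplier}
Let $\phi$ be an even entire function of exponential type at most $r$, with $\phi(\lambda)=O(\lambda^{-2})$ on $\R$. Let $g\in L^2$ be supported in $B(x_0,r)$. Then $\phi(P)g$ is supported in $\Omega_0$, and for $k>0$
\[
\cR(k)\phi(P)g=\phi(k)\cR(k)g\quad\text{outside }\Omega_0 .
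\]
\end{lemma}

\begin{proof}
By the Paley--Wiener theorem, $\phi(P)g$ is a superposition of the functions $\cos(tP)g$, $|t|\le r$. This proves the first claim. For $\im k>0$ the function $\psi(\lambda)=(\phi(\lambda)-\phi(k))/(\lambda^2-k^2)$ satisfies the same assumptions as $\phi$, and $\cR(k)\phi(P)g=\phi(k)\cR(k)g+\psi(P)g$. The last term vanishes outside $\Omega_0$. Now let $k$ tend to the positive axis.
\end{proof}

For integers $p\ge1$ we set
\[
\phi_p(\lambda)=\sigma\Big(\frac{r\lambda}{4p}\Big)^{2p},\qquad\sigma(t)=\frac{\sin^2t}{t}.
\]
These functions satisfy the assumptions of Lemma \ref{multiplier}. The function $\sigma$ increases on $[0,1]$, and $0\le\sigma(t)\le\min(t,1/t)$ for $t>0$.

\begin{proof}[Proof of Theorem \ref{optimal}(a), (b)]
We first prove that $\omega(\cC_{\partial\Omega})\ge c(K+\Lambda)^{-s}$. The same bound then holds for $\cE$, and in the homogeneous medium for $\cD$, since these norms do not exceed $\cC_{\partial\Omega}$.

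Fix a real nonzero $g_0\in C_0^\infty(B_r)$. For $h\ge1$ let $g$ be the multiple of $g_0(h(x-x_0))$ with $\|g\|=1$. Then $\|Pg\|^2\ge ch^2$ and $\|Lg\|^2\le Ch^4$. For $0<a<b$ the spectral theorem gives
\[
ch^2\le\|Pg\|^2\le a^2h^2+b^2h^2\|\Pi(ah,bh)g\|^2+Ch^2/b^2 .
\]
So we can fix $a$ and $b$, independent of $h$, such that $\|\Pi(ah,bh)g\|\ge c$. For large $p$ take $h=4p/(rb)$ and $f=\phi_p(P)g$. With $\sigma_0=\sigma(a/b)$ we have $\|f\|\ge c\sigma_0^{2p}$.

Write $t=r\lambda/(4p)$. For $0\le t\le1/\sigma_0$ we have $(1+\lambda^2)^{s/2}\le Cp^s$. For $t\ge1/\sigma_0$ and $2p\ge s$ we have $(1+\lambda^2)^{s/2}\phi_p(\lambda)\le Cp^st^{s-2p}\le Cp^s\sigma_0^{2p}$. Hence the source $F=(0,f/\|f\|)$ satisfies $\|F\|_0=1$ and $\|F\|_s\le Cp^s$.

By Lemma \ref{multiplier}, its field near $\partial\Omega$ is $\|f\|^{-1}\phi_p(k)\cR(k)g$, and $\|f\|^{-1}\phi_p(k)\le C(Ck/p)^{2p}$. Lemma \ref{burq} and the trace theorem therefore give, for all $p$ above a fixed constant,
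\[
\cC_{\partial\Omega}(F)\le e^{C_3K}(C_3K/p)^{2p}.
\]
Choose $p=\lceil C_4(K+\Lambda)\rceil$ with a large constant $C_4\ge eC_3$. For $x\ge0$ we have $\ln(e+x)\le1+\sqrt{1+x}$, that is, $1+x/\ln(e+x)\ge\sqrt{1+x}$. With $x=E/K$ this gives $p/(C_3K)\ge\max(e,\sqrt{e+E/K})$. So
\[
2p\ln\frac p{C_3K}\ge C_4(2K+E)\ge C_3K+E,
\]
and $\cC_{\partial\Omega}(F)\le e^{-E}\le\epsilon$. The source $F/\|F\|_s$ shows that $\omega(\cC_{\partial\Omega})\ge cp^{-s}$, as required.

We turn to the first term in \eqref{lower}. Let $\tau_0=1$, and for $p\ge1$ let $\tau_p(\lambda)=(\sin t/t)^p$ with $t=r\lambda/(2p)$. Fix an integer $p_0\ge\max(2,s)$ and let $g=g_0(x-x_0)$. By Lemma \ref{multiplier}, $F_p=(0,\tau_p(P)\tau_{p_0}(P)g)$ is a source, and $\|F_p\|_s\le C$ because $|\tau_p|\le1$. Each $F_p$ is nonzero, since $L$ has no eigenvalues and the multipliers have discrete zeros. Since $\tau_p\to1$ pointwise as $p\to\infty$, it follows that $\inf_p\|F_p\|_0>0$.

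For $p=\lfloor rK_*/(2e)\rfloor$ we have $|\tau_p|\le e^{-p}$ on $[K_*,\infty)$. Lemma \ref{flux} then gives $\cE(F_p)\le Ce^{-cK_*}$. In the homogeneous medium also $\cC_{\partial\Omega}(F_p)\le Ce^{-cK_*}$, by Lemma \ref{multiplier}. Indeed, $k\cR(k)g$ and $\nabla\cR(k)g$ are bounded on $\partial\Omega$ as $k\to0$. They decay rapidly there as $k\to\infty$, because $\cR(k)g=k^{-2j}\cR(k)L^jg$ outside the support of $g$. Multiplying $F_p$ by $c\min(1,e^{cK_*}\epsilon)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}(c)]
By (b), $\omega(\cC_\Gamma)\ge c(K+\Lambda)^{-s}$. If $E\ge K$, then $\Lambda\ge cK$ and we are done. If $E\le K$, then $\Lambda\ge cE$. So it is enough to prove that $\omega(\cC_\Gamma)\ge cE^{-s}$. We do this with a wave that leaves $\Omega$ along the given half-line.

Let this half-line start at $x_0=0$ and have the unit direction $\vartheta$. There is $\gamma\in(0,1/3)$ with $\vartheta\cdot x/|x|\le1-3\gamma$ on $\bar\Gamma$. For an integer $m\ge1$ let $p=\lceil C_5m\rceil$, where $C_5$ is a large constant. Define $g$ by $\hat g(\xi)=\phi_p(|\xi|)$. This function is real, radial and supported in $\bar B_r\subset\Omega$. Put
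\[
U=(\partial_t-\vartheta\cdot\nabla)^mP^{-1}\sin(tP)g,\qquad F=(-U,\partial_tU)|_{t=0}.
\]
Then $F$ is a source. By Plancherel's theorem, $\|F\|_j^2=a_mI_j$ for $j\in\{0,s\}$, where
\[
I_j=\int_0^\infty(1+\lambda^2)^j\phi_p(\lambda)^2\lambda^{2m+n-1}d\lambda,\qquad
a_m=\frac1{(2\pi)^n}\int_{S^{n-1}}(1+\vartheta\cdot\xi)^{2m}d\xi\ge c(2-\gamma)^{2m}.
\]
We claim that
\begin{equation}\label{Ij}
I_j\le Cm^{2j}I_0,\qquad j\in\{2,s\}.
\end{equation}
Use the variable $t=r\lambda/(4p)$, and let $T=2/\sigma(1/2)^2$. The part $t\le T$ of $I_j$ clearly satisfies \eqref{Ij}. So does the rest, because for $2p\ge2m+2j+n+1$
\[
\int_T^\infty\sigma(t)^{4p}t^{2j+2m+n-1}dt\le T^{-2p}\le\int_{1/2}^1\sigma(t)^{4p}t^{2m+n-1}dt .
\]

Let $\Phi_k(x)=\frac i4(k/(2\pi|x|))^{n/2-1}H^{(1)}_{n/2-1}(k|x|)$ be the outgoing fundamental solution. By the mean value property, $\cR(k)g=\phi_p(k)\Phi_k$ outside $\bar B_r$. Near any point outside $\bar B_r$ the wave $P^{-1}\sin(tP)g$ vanishes for small $t$. So we may integrate by parts in \eqref{wave} and pass to real $k$, which gives there
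\[
u(x,k)=\phi_p(k)(-ik-\vartheta\cdot\nabla)^m\Phi_k(x)=\phi_p(k)\,\partial_z^m\big(e^{-ikz}\Phi_k(x-z\vartheta)\big)\big|_{z=0}.
\]
Let $x\in\bar\Gamma$. For complex $|z|\le b_0$, with a small fixed $b_0\le1/2$, the function $|x-z\vartheta|$ has the holomorphic extension $\zeta=|x|-z\,\vartheta\cdot x/|x|+O(|z|^2)$. Hence $|e^{-ikz}e^{ik\zeta}|\le e^{(2-2\gamma)k|z|}$. For $\alpha\ge0$ and $|\arg w|\le\pi/4$ we have $|H^{(1)}_\alpha(w)|\le C(\alpha)(1+|w|^{-\alpha-1/4})|e^{iw}|$, see \cite{W}. Thus $e^{-ikz}\Phi_k(x-z\vartheta)$ and its gradient in $x$ are bounded by $C(k^{-1/4}+k^{n/2})e^{(2-2\gamma)k|z|}$.

Put $N=m/((2-2\gamma)b_0)\ge1$. Cauchy's inequality on the circle $|z|=m/((2-2\gamma)\max(k,N))$, together with $m!\,e^m\le e\sqrt m\,m^m$, gives
\[
|u|+|\nabla u|\le C\sqrt m\,\phi_p(k)(k^{-1/4}+k^{n/2})\big((2-2\gamma)\max(k,N)\big)^m\quad\text{on }\Gamma .
\]
For large $C_5$ the function $\phi_p$ increases on $[0,2N]$. So in the first integral below the contribution of $(0,N)$ is at most a constant times that of $(N,2N)$, and
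\begin{align*}
\cC_\Gamma(F)^2&\le Cm(2-2\gamma)^{2m}\int_0^\infty\phi_p(k)^2\max(k,N)^{2m}(k^{-1/2}+k^{n+2})\,dk\\
&\le Cm(2-2\gamma)^{2m}I_2\le Cm^5\Big(\frac{2-2\gamma}{2-\gamma}\Big)^{2m}\|F\|_0^2 .
\end{align*}
For $m=\lceil C_6E\rceil$ with a large $C_6$ we get $\cC_\Gamma(F)\le e^{-E}\|F\|_0\le\epsilon\|F\|_s$. By \eqref{Ij}, $\|F\|_s\le CE^s\|F\|_0$. The source $F/\|F\|_s$ shows that $\omega(\cC_\Gamma)\ge cE^{-s}$.
\end{proof}

\section{Conclusion}

With data from the whole boundary, the source is determined up to the frequency $K+E/\ln(e+E/K)$ and, in order of magnitude, no further. This holds whether or not the medium traps rays. Omitting the wave numbers below $K_*$ costs a factor exponential in $K_*$.

Some questions are not settled here. The constants in \eqref{stab} are not explicit. In a general medium we have shown that the term $e^{CK_*}\epsilon$ is necessary for the radiated energy, but for the larger norm $\cC_{\partial\Omega}$ we have shown this only in the homogeneous case. Our result for Dirichlet data is also restricted to that case. Finally, Theorem \ref{partial} is sharp under the assumptions of Theorem \ref{optimal}(c), but not for every medium and every $\Gamma$, as the case $\Gamma=\partial\Omega$ shows. For a given pair we know only that $\omega(\cC_\Gamma)$ lies between $c(K+\Lambda)^{-s}$ and $C\Lambda^{-s}$. It would be interesting to describe its order in terms of the rays that avoid $\Gamma$.

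\end{document}
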